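\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pairs of representations of rational Cherednik algebras]
{On pairs of finite dimensional representations of rational Cherednik algebras}
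\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime $n$ and $r$, consider the finite dimensional irreducible
representations of the rational Cherednik algebras of $S_r$ and $S_n$ with
parameters $(n+r)/r$ and $r/n$. We show that the space of linear maps between
them, filtered by the order of differential operators, degenerates to an explicit
commutative ring of dimension $r^{n-1}(n+r)^{r-1}$, and we compute its bigraded
character. For $n=1$ these are the theorems of Haiman and Gordon on diagonal
coinvariants.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the finite dimensional irreducible representations $L_{r/n}$
of the rational Cherednik algebra of $S_n$, where $r$ is prime to $n$. They were
classified by Berest, Etingof and Ginzburg \cite{BEG}. Chmutova and Etingof
\cite{CE} described them as complete intersections in one set of variables.

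For $r=n+1$ there is also a description in two sets of variables. By theorems of
Haiman \cite{H2} and Gordon \cite{Go}, the module $L_{(n+1)/n}$ degenerates, up to
a sign twist, to the ring of diagonal coinvariants. For other $r$ the known
degenerations (see \cite{GS,GN,Ma}) are in general not cyclic over the polynomial
ring, so they are not quotient rings of it. We show that a quotient ring reappears
for every coprime pair if one takes two representations together, belonging to two
different symmetric groups.

The material is arranged as follows. In Section 2 we make $L=L_{r/n}$ and
$L'=L_{(n+r)/r}$ into modules over one commutative ring. This filters
$\Hom(L',L)$ by the order of differential operators in the sense of Grothendieck.

In Section 3 we define a ring $G$. It is the coordinate ring of Haiman's polygraph
modulo a family of weighted power sums. We prove that $G$ has dimension
$r^{n-1}(n+r)^{r-1}$, and we express its bigraded $S_n\times S_r$-character through
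Macdonald operators (Theorem \ref{ring}). It follows that
$(-1)^{r-1}\nabla\Delta_{s_\lambda}p_r$ is divisible by $[r]_q[r]_t$, with Schur
positive quotient, whenever $|\lambda|$ is prime to $r$.

In Section 4 we prove the main result (Theorem \ref{main}):
$$
\gr\Hom(L',L)\cong G,
$$
and every differential operator $L'\to L$ of order $m$ can be written with at most
$m$ Dunkl operators in each term. We deduce a description of all differential
operators from the spherical part of $L$ to $L$, and an extension of Haiman's
operator theorem.

The proofs rest on Haiman's vanishing theorem \cite{H2}. The use of a Koszul complex
on the Hilbert scheme, and of an open chart, follows his treatment of the case
$n=1$. The comparison with a Cherednik module by counting dimensions goes back to
Gordon \cite{Go}. The relation between the slopes $r/n$ and $n/r$, which underlies
Section 2.2, is due to Calaque, Enriquez and Etingof \cite{CEE}, Gorsky \cite{Gor},
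and Etingof, Gorsky and Losev \cite{EGL}. What is new is the ring $G$ for $n>1$,
its character, and its identification with a space of differential operators.

The results are confined to symmetric groups and, except for the support of $G$, to
coprime $n$ and $r$. The last remark of the paper lists what is left open.

\section{Two representations over one commutative ring}

\subsection{Definitions and notation}

Let $n,r$ be positive integers and put $N=n+r$. They are assumed coprime unless we
say otherwise.

Let $\h=\{x\in\C^n:\sum x_i=0\}$ and $M=\C[\h]$. Write $\partial_i$ for the
derivative along the projection to $\h$ of the $i$-th basis vector. The rational
Cherednik algebra $H$ of $S_n$ with parameter $r/n$ is the algebra of operators on
$M$ generated by $S_n$, the $x_i$, and the Dunkl operators, which we normalize as
$$
D_i=n\Big(\partial_i-\frac rn\sum_{l\ne i}\frac{1-s_{il}}{x_i-x_l}\Big).
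$$
The $D_i$ commute and their sum is zero. Define a filtration $H_{\le m}$ by putting
$S_n$ and the $x_i$ in degree $0$ and the $D_i$ in degree $1$. By the PBW theorem
\cite{EG}, $\gr H=\C[x,y]/(\sum x_i,\sum y_i)\rtimes S_n$, where $y_i$ is the class
of $D_i$.

Put $u(T)=\prod_i(T-x_i)$. Fractional powers of monic polynomials are always
expanded at $T=\infty$. Let $f_i\in M$ be the coefficient of $T^{-1}$ in
$u^{r/n}/(T-x_i)$.

\begin{theorem}[{\cite{Du}, \cite{BEG}, \cite[Theorem 2.3, Corollary 3.3]{CE}}]
\label{known}
The ideal $(f_1,\dots,f_n)$ is an $H$-submodule of $M$, and the quotient $L$ is
irreducible. It is a Gorenstein algebra of dimension $r^{n-1}$ with socle in degree
$(n-1)(r-1)$. A permutation with $c$ cycles has trace $r^{c-1}$ on $L$.
\end{theorem}

For $n=1$ this just says that $L=\C$.

We denote by $\h'$, $M'$, $H'$, $D'_j$, $f'_j$, $L'$ the same objects for the group
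$S_r$ and the parameter $N/r$. The coordinates on $\h'$ are $z_1,\dots,z_r$, the
class of $D'_j$ in $\gr H'$ is $w_j$, and $v(T)=\prod_j(T-z_j)$. Let $e$ be the
symmetrizer of $S_n$ and $e_-$ the antisymmetrizer of $S_r$. Theorem \ref{known}
gives
\begin{equation}\label{dims}
\dim L=r^{n-1},\qquad \dim L'=N^{r-1},\qquad
\dim eL=\dim e_-L'=\frac1N\binom Nr .
\end{equation}

\subsection{The common ring}

Write $u^{r/n}=u_++u_-$, where $u_+$ is a polynomial in $T$ and $u_-$ contains only
negative powers of $T$.

\begin{lemma}\label{poly}
We have $f_i=u_+(x_i)$. The coefficients of $u_-$ vanish in $L$.
\end{lemma}

\begin{proof}
The part of $u^{r/n}/(T-x_i)$ with negative powers of $T$ is
$(u_+(x_i)+u_-)/(T-x_i)$. This gives the first claim.

Now take negative parts in the identity
$(u^{r/n})'=\frac rn\sum_i u^{r/n}/(T-x_i)$, with coefficients in $L$. We get
$$
u_-'=\frac rn\,u_-\sum_i\frac1{T-x_i}.
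$$
If $cT^{-a}$ were the leading term of $u_-$, with $c\ne0$ and $a>0$, we would have
$-ac=rc$. This is impossible.
\end{proof}

Let $K=(M')^{S_r}$. This ring is freely generated by the coefficients of
$T^{r-2},\dots,T^0$ in $v$. Over $L$, the series $u^{r/n}$ is a monic polynomial of
degree $r$ with invariant coefficients and no term $T^{r-1}$. Hence there is a
unique homomorphism
$$
\beta:K\to eL,\qquad \beta(v)=u^{r/n}.
$$
For $f\in\C[T]$ put $P_f=\frac1r\sum_jf(z_j)\in K$. These elements generate $K$.
Comparing logarithmic derivatives, we find
\begin{equation}\label{beta}
\beta(P_f)=\frac1n\sum_if(x_i).
\end{equation}
In particular $\beta$ is surjective. From now on $L$ is a $K$-module through
$\beta$, and $L'$ is a $K$-module in the obvious way.

Let $\delta=\prod_{j<l}(z_j-z_l)$ and define
$$
\iota:M'\to L,\qquad
\iota(b)=\beta\Big(\delta^{-1}\sum_{\sigma\in S_r}\sgn(\sigma)\,\sigma b\Big).
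$$
Put $G_0=L\otimes_KM'$.

\begin{lemma}\label{zero}
(i) The ring $G_0$ is the quotient of $\C[x,z]$ by the relations
$$
\sum_jz_j=0,\qquad v(x_i)=0\quad(1\le i\le n),\qquad
r\sum_ix_i^a=n\sum_jz_j^a\quad(a\ge1).
$$

(ii) The map $\iota$ factors through $L'$, and $a\otimes b\mapsto a\,\iota\,b$ is an
isomorphism $G_0\to\Hom_K(L',L)$.
\end{lemma}

\begin{proof}
(i) The relations hold in $G_0$ by \eqref{beta} and Lemma \ref{poly}. Conversely,
the power sum relations say that $u^{r/n}=v$. Then $f_i=v(x_i)$, so the relations
imply $f_i=0$. Thus the quotient is an $L$-algebra and an $M'$-algebra, and the two
maps from $K$ to it agree. This gives the inverse homomorphism.

(ii) The $K$-module $M'$ is free, and the pairing
$(b,b')\mapsto\delta^{-1}\sum\sgn(\sigma)\sigma(bb')$ on it is perfect \cite{De}.
So the stated map is an isomorphism of $G_0$ with $\Hom_K(M',L)$.

It remains to see that every $K$-linear map $M'\to L$ kills the ideal generated by
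the $f'_j$. The element $f'_j$ is the coefficient of $T^{-1}$ in
$v^{n/r}\prod_{l\ne j}(T-z_l)$. It is therefore an $M'$-linear combination of the
coefficients of negative powers of $T$ in $v^{n/r}$. These coefficients lie in
$\ker\beta$, because $\beta(v^{n/r})=u$. Finally, a $K$-linear map $M'\to L$ kills
$(\ker\beta)M'$.
\end{proof}

\subsection{Differential operators}

Let $\cD=\Hom_\C(L',L)$. For $a\in K$ and $\phi\in\cD$ put
$\theta_a(\phi)=\phi a-a\phi$. The space $\cD_m$ of \emph{differential operators of
order at most $m$} consists of the maps killed by all products
$\theta_{a_0}\cdots\theta_{a_m}$. It is enough to test this on the generators $P_f$.
The space $\cD$ is finite dimensional and graded, and $\theta_a$ raises the degree
when $a$ is homogeneous of positive degree. So $\cD_m=\cD$ for large $m$. Lemma
\ref{zero} identifies $\cD_0$ with $G_0$.

If $g=f'$, then on $L$ and on $L'$ respectively we have
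\begin{equation}\label{comm}
[D_i,P_f]=g(x_i)-P_g,\qquad [D'_j,P_f]=g(z_j)-P_g .
\end{equation}
Consequently $H_{\le a}\,\cD_m\,H'_{\le b}\subset\cD_{a+m+b}$, and $\gr\cD$ is a
module over the polynomial ring
$$
\cP=\C[x,y,z,w]\Big/\Big(\sum x_i,\ \sum y_i,\ \sum z_j,\ \sum w_j\Big).
$$
Define
$$
\kappa:\cP\to\gr\cD,\qquad F\mapsto F\cdot\iota .
$$
This map takes the degree in $(y,w)$ to the order. Let $S_n$ act on $\cD$ through
$L$, and let $\sigma\in S_r$ act by $\phi\mapsto\sgn(\sigma)\phi\sigma^{-1}$. Then
$\iota$ is invariant and $\kappa$ is $S_n\times S_r$-equivariant.

\begin{lemma}\label{symbol}
If $\kappa(F)=0$, then for every $g\in\C[T]$ the substitution
\begin{equation}\label{subst}
y_i=g(x_i)-P_g,\qquad w_j=g(z_j)-P_g
\end{equation}
turns $F$ into the zero element of $G_0$.
\end{lemma}

\begin{proof}
We may assume that $F$ is homogeneous of degree $m$ in $(y,w)$. Let
$\widehat F\in\cD_m$ be obtained from $F$ by replacing each monomial
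$x^\alpha y^{\alpha'}z^\gamma w^{\gamma'}$ with
$x^\alpha D^{\alpha'}\,\iota\,z^\gamma(D')^{\gamma'}$. Its class in
$\cD_m/\cD_{m-1}$ is $\kappa(F)$.

Choose $f$ with $f'=g$ and put $\theta=\theta_{P_f}$. The element $P_f$ commutes
with $\iota$, with the $x_i$ and $z_j$, and with the right sides of \eqref{comm}. By
the Leibniz rule, $\theta^m(\widehat F)/m!$ is obtained from $\widehat F$ by
replacing every Dunkl operator with its commutator \eqref{comm}. Under
$\cD_0=G_0$ this is the result of the substitution \eqref{subst}. If $\kappa(F)=0$,
then $\widehat F\in\cD_{m-1}$, and so $\theta^m(\widehat F)=0$.
\end{proof}

\section{A ring of dimension $r^{n-1}(n+r)^{r-1}$}

\subsection{The results}

Consider points $\ba_i=(x_i,y_i)$, $1\le i\le n$, and $\bb_j=(z_j,w_j)$,
$1\le j\le r$, of the plane. The \emph{polygraph} $\Gamma(r,n)\subset(\C^2)^{n+r}$
is the reduced union of linear subspaces defined by the condition that every
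$\ba_i$ is one of the $\bb_j$. Put
$$
\pi_{ab}=r\sum_{i=1}^nx_i^ay_i^b-n\sum_{j=1}^rz_j^aw_j^b\qquad(a,b\ge0),
$$
and define
$$
G=\C[\Gamma(r,n)]\Big/\Big(\sum z_j,\ \sum w_j,\ \text{all }\pi_{ab}\Big).
$$
This is a quotient of $\cP$, with an action of $S_n\times S_r\times GL_2(\C)$. We
record its degree in $(x,z)$ by $q$ and its degree in $(y,w)$ by $t$. Its bigraded
Frobenius characteristic $\mathcal F_G$ is a symmetric function in an alphabet $X$
for $S_n$ and an alphabet $Y$ for $S_r$.

We use the standard notation for Macdonald polynomials. For a partition $\mu$ of
$r$, let $a,l,a',l'$ denote the arm, leg, coarm and coleg of a cell. Put
$$
B_\mu=\sum q^{a'}t^{l'},\qquad
\Pi_\mu=\prod_{(a',l')\ne(0,0)}(1-q^{a'}t^{l'}),
$$
$$
W_\mu=\prod(1-q^{-a}t^{l+1})(1-q^{a+1}t^{-l}).
$$
The operator $\Delta_f$ multiplies the modified Macdonald polynomial
$\widetilde H_\mu[Y]$ by $f[B_\mu]$, and $\nabla=\Delta_{e_r}$. We write
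$[m]_q=(1-q^m)/(1-q)$.

\begin{theorem}\label{ring}
(i) Let $n,r$ be arbitrary, with greatest common divisor $d$. A point belongs to
the support of $G$ if and only if there are $\mathbf c_1,\dots,\mathbf c_d\in\C^2$
with sum zero such that, up to order, the $\ba_i$ are the $\mathbf c_s$ repeated
$n/d$ times and the $\bb_j$ are the $\mathbf c_s$ repeated $r/d$ times. Thus $G$ has
Krull dimension $2(d-1)$.

(ii) If $d=1$, then
$$
\mathcal F_G(q,t)=\sum_{\lambda\vdash n}s_\lambda[X]\,
\frac{(-1)^{r-1}\,\nabla\Delta_{s_\lambda}\,p_r[Y]}{[r]_q\,[r]_t}.
$$

(iii) If $d=1$, then
$$
\mathcal F_G(q,q^{-1})=q^{\binom r2-(N-1)(r-1)}\;
\frac{h_n[X[r]_q]}{[r]_q}\;\frac{e_r[Y[N]_q]}{[N]_q}.
$$
In particular, $\dim G=r^{n-1}(n+r)^{r-1}$.
\end{theorem}

Part (i) is the analog in two sets of variables of \cite[Theorem 3.2]{CE}.

\begin{corollary}
Let $\lambda$ be a nonempty partition whose size is prime to $r$. Then
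$$
\frac{(-1)^{r-1}\,\nabla\Delta_{s_\lambda}\,p_r}{[r]_q\,[r]_t}
=\sum_{\nu\vdash r}c_{\lambda\nu}(q,t)\,s_\nu ,
$$
where each $c_{\lambda\nu}$ is a nonnegative integer combination of Schur
polynomials in $q,t$.
\end{corollary}

\begin{proof}
By Theorem \ref{ring}(ii), $c_{\lambda\nu}$ is the character of $GL_2(\C)$ on the
multiplicity space of type $(\lambda,\nu)$ in $G$.
\end{proof}

{\bf Remark.} Let $n=1$. The relations force $\ba_1=0$, and the $\pi_{ab}$ become
the polarized power sums of the $\bb_j$. The equations of the polygraph are then
redundant. Indeed, if $F(\ba_1,\bb)$ vanishes on $\Gamma(r,1)$, then
$0=\sum_jF(\bb_j,\bb)\equiv rF(0,\bb)$ modulo the polarized power sums. So $G$ is
the ring of diagonal coinvariants of $S_r$, and (iii) is Haiman's formula
$(r+1)^{r-1}$.

\smallskip

{\bf Remark.} For $n=3$, $r=2$, write $h_a=h_a(q,t)$. The theorem gives
$$
\mathcal F_G=s_3[X]\big((1+h_2)s_2[Y]+(h_1+h_3)s_{11}[Y]\big)
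+s_{21}[X]\big(h_1s_2[Y]+h_2s_{11}[Y]\big),
$$
and the dimension is $20=2^2\cdot5$.

\subsection{Proof of Theorem \ref{ring}}

The $\pi_{ab}$ vanish at a point if and only if $r\sum_i[\ba_i]=n\sum_j[\bb_j]$ as
zero-cycles. This says that each point of the plane occurs $sn/d$ times among the
$\ba_i$ and $sr/d$ times among the $\bb_j$, for an integer $s\ge0$ depending on the
point. Part (i) follows. From now on $d=1$.

Let $\Hilb$ be the Hilbert scheme of ideals $J\subset\C[\xi,\eta]$ of colength $r$.
It is smooth of dimension $2r$. Let $B$ be the tautological bundle of algebras, with
fiber $\C[\xi,\eta]/J$. The isospectral Hilbert scheme is the reduced scheme of
tuples $(J,\bb_1,\dots,\bb_r)$ such that $\sum[\bb_j]$ is the cycle of $J$. Let $P$
be the direct image of its structure sheaf on $\Hilb$. We use the following results
of Haiman.

\begin{theorem}[{\cite{H1}, \cite[Theorem 2.1 and Section 3]{H2}}]\label{haiman}
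(i) The sheaf $P$ is locally free. Its fiber at the monomial ideal $J_\mu$ has
Frobenius characteristic $\widetilde H_\mu$.

(ii) For all $l\ge0$ and $i>0$ we have $H^i(\Hilb,P\otimes B^{\otimes l})=0$. The
coordinate functions induce an isomorphism
$\C[\Gamma(r,l)]\cong H^0(\Hilb,P\otimes B^{\otimes l})$.

(iii) The bigraded Euler characteristic of a torus equivariant vector bundle on
$\Hilb$ is $\sum_\mu\chi_\mu/W_\mu$, where $\chi_\mu$ is the character of its fiber
at $J_\mu$.
\end{theorem}

Put $\cE=P\otimes B^{\otimes n}$. This is a sheaf of algebras, and we let $\cY$ be
its relative spectrum. A point of $\cY$ is a tuple $(J,\bb,\ba)$ in which the
$\ba_i$ lie in the support of $J$. The scheme $\cY$ is finite and flat over $\Hilb$,
so it is Cohen--Macaulay of pure dimension $2r$.

The $i$-th tensor factor gives a map $B\to\cE$, which we write as
$f\mapsto f(\ba_i)$. The trace $\tr:B\to\cO$ satisfies $\tr f=\sum_jf(\bb_j)$ for
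polynomials $f$. Define an $\cE$-linear map
$$
\varphi:\cE\otimes B\to\cE,\qquad
\varphi(1\otimes f)=r\sum_if(\ba_i)-n\tr f .
$$
We have $B=\cO\oplus B'$ with $B'=\ker\tr$, and $\varphi(1\otimes1)=0$. So $\varphi$
has the same image as its restriction to $\cE\otimes B'$.

Let $\cV=B'\oplus\cO\oplus\cO$, where the two trivial summands have bidegrees $q$
and $t$. This bundle has rank $r+1$. Map $\cE\otimes\cV$ to $\cE$ by $\varphi$,
$\sum z_j$ and $\sum w_j$, and let $\cZ\subset\cY$ be the subscheme defined by the
image.

\begin{lemma}\label{koszul}
The scheme $\cZ$ is Cohen--Macaulay of pure dimension $r-1$, and
$H^0(\cZ,\cO)=G$. Moreover, there is an exact sequence
$$
0\to H^0(\cE\otimes\Lambda^{r+1}\cV)\to\dots\to H^0(\cE\otimes\cV)\to H^0(\cE)
\to G\to0 .
$$
\end{lemma}

\begin{proof}
By part (i) of Theorem \ref{ring}, all $\ba_i$ and $\bb_j$ are zero at a point of
$\cZ$. So $\cZ$ is finite over the punctual Hilbert scheme, which is irreducible of
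dimension $r-1$ \cite{Br}. Thus $\cZ$ has codimension at least $r+1$ in $\cY$, and
it is locally defined by $r+1$ equations. As $\cY$ is Cohen--Macaulay, these
equations form a regular sequence. Hence $\cZ$ is Cohen--Macaulay of pure dimension
$r-1$, and the Koszul complex $\cE\otimes\Lambda^\bullet\cV$ resolves $\cO_\cZ$.

Each term of this complex is a sum of direct summands of bundles
$P\otimes B^{\otimes l}$, so it has no higher cohomology. Taking global sections
therefore gives a resolution of $H^0(\cZ,\cO)$.

It remains to compute the cokernel of the last map. We have
$H^0(\cE)=\C[\Gamma(r,n)]$ and $H^0(\cE\otimes B)=\C[\Gamma(r,n+1)]$. The second
ring is generated over the first, as a module, by the sections
$1\otimes\xi^a\eta^b$. Their images under $\varphi$ are the $\pi_{ab}$. So the
cokernel is $G$.
\end{proof}

The resolution is equivariant for the torus and for $S_n\times S_r$. At $J_\mu$, the
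fiber of $\cE$ has characteristic $h_n[XB_\mu]\widetilde H_\mu[Y]$. The alternating
sum of the characters of the exterior powers of the fiber of $\cV$ is
$(1-q)(1-t)\Pi_\mu$. Applying Theorem \ref{haiman}(iii) to isotypic components, we
obtain
\begin{equation}\label{local}
\mathcal F_G=(1-q)(1-t)\sum_{\mu\vdash r}
\frac{\Pi_\mu\,h_n[XB_\mu]\,\widetilde H_\mu[Y]}{W_\mu}.
\end{equation}
The expansion of $p_r$ in Macdonald polynomials \cite{GH} can be written as
$$
\frac{(-1)^{r-1}\nabla p_r}{(1-q^r)(1-t^r)}
=\sum_{\mu\vdash r}\frac{\Pi_\mu\widetilde H_\mu}{W_\mu}.
$$
Together with the Cauchy formula
$h_n[XB_\mu]=\sum_\lambda s_\lambda[X]s_\lambda[B_\mu]$, this proves (ii).

Now put $t=q^{-1}$ in \eqref{local}. With $h$ running over the hook lengths of $\mu$
and $n(\mu)=\sum l'$, we have
$$
W_\mu=\prod(1-q^h)(1-q^{-h}),\qquad
\widetilde H_\mu=q^{-n(\mu)}\prod(1-q^h)\;s_\mu\Big[\frac Y{1-q}\Big]
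$$
(see \cite{GH}). In particular no denominator vanishes. The factor $\Pi_\mu$ is zero
unless $\mu$ is a hook $(r-b,1^b)$. For this hook, $B_\mu=q^{-b}[r]_q$ and
$$
\frac{q^{-n(\mu)}\,\Pi_\mu}{\prod(1-q^{-h})}
=\frac{(-1)^{r-1-b}\,q^{\binom r2-rb}}{1-q^{-r}} .
$$
Therefore
$$
\mathcal F_G(q,q^{-1})=
\frac{(-1)^{r-1}q^{\binom r2}(1-q)(1-q^{-1})}{1-q^{-r}}\;h_n[X[r]_q]
\sum_{b=0}^{r-1}(-q^{-N})^b\,s_{(r-b,1^b)}\Big[\frac Y{1-q}\Big].
$$
For a monomial $\varepsilon$ and any alphabet $A$ one has
$h_r[(1-\varepsilon)A]=(1-\varepsilon)\sum_b(-\varepsilon)^bs_{(r-b,1^b)}[A]$. So the
last sum equals
$$
\frac{h_r\big[-q^{-N}[N]_q\,Y\big]}{1-q^{-N}}
=\frac{(-1)^rq^{-Nr}\,e_r[Y[N]_q]}{1-q^{-N}} .
$$
This gives the formula in (iii). At $q=1$, the symmetric functions $h_n[rX]$ and
$e_r[NY]$ are the characteristics of representations of dimensions $r^n$ and $N^r$.
Hence $\dim G=r^{n-1}N^{r-1}$, and the theorem is proved.

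\section{The degeneration of $\Hom(L',L)$}

\subsection{The main theorem}

\begin{theorem}\label{main}
(i) The map $\kappa$ induces an isomorphism
$$
G\;\cong\;\gr\Hom(L',L)
$$
of $\cP$-modules and of $S_n\times S_r$-modules.

(ii) For every $m$,
$$
\cD_m=\sum_{a+b=m}H_{\le a}\;\iota\;H'_{\le b}.
$$
\end{theorem}

Thus two filtrations of $\Hom(L',L)$ coincide. One is defined by the commutative
ring $K$ alone, and the other counts Dunkl operators. For $n=1$ we have
$\Hom(L',L)=(L')^*$, and part (i) is Gordon's description \cite{Go} of the diagonal
coinvariants.

\subsection{Proof of Theorem \ref{main}}

We first show that the substitutions \eqref{subst} detect every nonzero element of
$G$. Let $g_1,\dots,g_{r-1}$ be variables, and put $g(T)=\sum_ag_aT^a$ and
$P_g=\sum_ag_aP_{T^a}$.

\begin{proposition}\label{chart}
The substitution \eqref{subst} defines an injective homomorphism
$$
G\hookrightarrow G_0[g_1,\dots,g_{r-1}].
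$$
\end{proposition}

\begin{proof}
Let $U\subset\Hilb$ be the open set on which $1,\xi,\dots,\xi^{r-1}$ is a basis of
$B$. It consists of the ideals
$$
\big(v(\xi),\ \eta-g_0-g(\xi)\big),
$$
where $v$ is monic of degree $r$. The coefficients of $v$ and
$g_0,\dots,g_{r-1}$ are coordinates on $U$.

Over $U$, the isospectral Hilbert scheme is the affine space with coordinates
$z_1,\dots,z_r,g_0,\dots,g_{r-1}$. On it, $v=\prod(T-z_j)$ and $w_j=g_0+g(z_j)$.
Each tensor factor $B$ of $\cE$ adjoins a root $x_i$ of $v$, with $y_i=g_0+g(x_i)$.
So the preimage of $U$ in $\cY$ has coordinate ring
$$
\C[x,z,g_0,\dots,g_{r-1}]/(v(x_1),\dots,v(x_n)).
$$

The powers of $\xi$ generate $B$ on $U$. Hence the ideal of $\cZ$ in this ring is
generated by $\sum z_j$, $\sum w_j$ and the elements
$r\sum x_i^a-n\sum z_j^a$. The equation $\sum w_j=0$ says that $g_0=-P_g$. By Lemma
\ref{zero}(i), the open subscheme $\cZ_U$ of $\cZ$ lying over $U$ therefore has
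coordinate ring $G_0[g_1,\dots,g_{r-1}]$. Restriction of functions from $\cZ$ to
$\cZ_U$ is given by \eqref{subst}.

By Lemma \ref{koszul}, $\cZ$ has no embedded components, and all its irreducible
components have dimension $r-1$. Each of them is finite over the punctual Hilbert
scheme, which is irreducible of the same dimension, and so maps onto it. The
punctual Hilbert scheme meets $U$, for instance at $(\xi^r,\eta)$. Thus $\cZ_U$
contains all associated points of $\cZ$, and restriction is injective on
$H^0(\cZ,\cO)=G$.
\end{proof}

Let $F\in\ker\kappa$. By Lemma \ref{symbol}, the image of $F$ in
$G_0[g_1,\dots,g_{r-1}]$ vanishes for all complex values of the $g_a$, so it is
zero. By Proposition \ref{chart}, $F$ is zero in $G$. Hence $G$ is a quotient of
$\cP/\ker\kappa$. Using Theorem \ref{ring}(iii) and \eqref{dims}, we get
$$
r^{n-1}N^{r-1}=\dim G\le\dim\cP/\ker\kappa\le\dim\cD=r^{n-1}N^{r-1}.
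$$
Both inequalities are therefore equalities. So $\kappa$ is surjective, and its
kernel is the ideal of $G$. This proves (i).

The right side of (ii) is contained in $\cD_m$. By (i) it maps onto
$\cD_m/\cD_{m-1}$. Part (ii) follows by induction on $m$.

\subsection{Consequences}

The first consequence concerns the algebra $H$ alone. We regard $eL$ and $L$ as
modules over $M^{S_n}$. The annihilators below are taken for the action on $eL$, and
the quotients carry the filtrations induced by $H_{\le m}$.

\begin{corollary}\label{sph}
Every differential operator $eL\to L$ of order at most $m$ is the restriction of an
element of $H_{\le m}$. Moreover,
$$
\gr\big(He/\Ann\big)\cong G^{S_r},\qquad
\gr\big(eHe/\Ann\big)\cong G^{S_n\times S_r}.
$$
In particular, the bigraded multiplicity in $\gr(He/\Ann)$ of the irreducible
representation of $S_n$ indexed by $\lambda$ is
$$
\frac{(-1)^{r-1}\,\langle\nabla\Delta_{s_\lambda}p_r,\,h_r\rangle}{[r]_q\,[r]_t}.
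$$
\end{corollary}

\begin{proof}
The invariants of $S_r$ in $\cD$ are the maps that factor through $e_-L'$. The
$K$-linear map $\iota:e_-L'\to eL$ is onto, so it is bijective by \eqref{dims}. The
rings $K$ and $M^{S_n}$ have the same image in $\End(L)$. Hence composition with
$\iota$ identifies $\Hom(eL,L)$ with $\cD^{S_r}$ and preserves the order. By Theorem
\ref{main}, $\gr\Hom(eL,L)=G^{S_r}$.

By Weyl's theorem, the polarized power sums of the $\bb_j$ generate
$\C[z,w]^{S_r}$. In $G$ they are proportional to the polarized power sums of the
$\ba_i$. So $G^{S_r}$ is generated by the $x_i$ and $y_i$. Induction on $m$ now gives
$\cD_m^{S_r}=H_{\le m}\,\iota$. This proves the first claim and the first
isomorphism. The second isomorphism follows by taking $S_n$-invariants, and the last
formula follows from Theorem \ref{ring}(ii).
\end{proof}

The second consequence extends Haiman's operator theorem \cite{H2}, which is the
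case $n=1$. For $1\le a<r$, let $E_a$ be the derivation of $\cP$ that kills $x$ and
$z$ and satisfies
$$
E_a(y_i)=x_i^a-\frac1n\sum_lx_l^a,\qquad E_a(w_j)=z_j^a-\frac1r\sum_lz_l^a .
$$

\begin{corollary}
The derivations $E_a$ act on $G$. The dual space $G^*$ is generated, under the
transposes of the $E_a$ and of multiplication by the $x_i$ and $z_j$, by a single
functional of bidegree $\big((n-1)(r-1)+\binom r2,\,0\big)$.
\end{corollary}

\begin{proof}
Under the substitution \eqref{subst}, $E_a$ becomes $\partial/\partial g_a$. So it
descends to $G$ by Proposition \ref{chart}. The same proposition identifies the part
of $G$ of degree zero in $(y,w)$ with $G_0$.

The ring $G_0$ is free over $L$, and its fiber is the coinvariant algebra of $S_r$.
Hence it is Gorenstein, with socle in degree $(n-1)(r-1)+\binom r2$.

Take a nonzero element of $G$. Differentiating it in the $g_a$, we can turn it into
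a nonzero element of $G_0$. Multiplying by a suitable polynomial in $x$ and $z$, we
can then turn it into a generator of the socle of $G_0$. So every nonzero subspace
of $G$ that is stable under our operators contains this socle. This is equivalent to
the statement about $G^*$.
\end{proof}

{\bf Remark.} Several neighbouring questions are not answered here. If
$d=\gcd(n,r)>1$, the dimension of $\cZ$ exceeds the expected one by $d-1$, and the
Koszul complex is no longer a resolution. In that case we know only the support of
$G$. We do not describe $\gr(H/\Ann L)$ for the whole algebra $H$, nor the analogs
for the groups $S_n\ltimes(\mathbb Z/l\mathbb Z)^n$ studied in \cite{CE}. Finally,
$eL$ is the $C_2$-algebra of a boundary minimal $W$-algebra \cite{AY}. By duality,
Corollary \ref{sph} determines the filtration of $eL\otimes eL$ by powers of the
ideal of the diagonal. It does not determine the whole arc space of $eL$, and so it
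does not decide whether this $W$-algebra is classically free (see \cite{KLS,AD}).

\end{document}
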